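\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\HH}{\mathbb{H}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\BR}{\mathrm{m}^{BR}}
\newcommand{\BMS}{\mathrm{m}^{BMS}}
\newcommand{\Dir}{\operatorname{Dirac}}

\title{Directions in Orbits of Arbitrary Discrete Hyperbolic Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of points of a discrete orbit in hyperbolic space that an observer sees in a small random disc of directions. Lutsko proved a limit theorem for this number when the group is Zariski dense and geometrically finite. We determine exactly when such a theorem holds: for any non-elementary discrete group, the fine-scale statistics converge if and only if the directions have a limiting distribution on the sphere. The criterion holds for every group with finite Bowen--Margulis--Sullivan measure, and for every normal subgroup of a geometrically finite group with amenable quotient. It fails for some groups of divergence type. When the Bowen--Margulis--Sullivan measure is finite, we also find the limit law for discs shrinking at any other rate. We conclude with an application to gap distributions in dimension 2.
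\end{abstract}

\section{Introduction}

An observer in hyperbolic space who looks at the orbit of a discrete group $\Gamma$, out to distance $t$, sees a finite set of directions. The large-scale distribution of this set is the subject of Patterson--Sullivan theory. At the scale $e^{-t}$ one can ask finer questions, about the gaps or about the number of directions in a small random disc. We show that an answer to the first problem always yields an answer to the second.

The main theorem holds in every dimension $n\ge2$ and needs some notation, so we begin with a consequence for $n=2$. Fix an observer $o$ and a point $w$ in $\mathbb H^2$. The orbit points $p\in\Gamma w$ with $0<d(o,p)\le t$ determine $P_t$ directions on the circle, counted with multiplicity. We say that the directions of $\Gamma w$ \emph{have a limiting distribution} if the uniform probability measures on these multisets converge weakly as $t\to\infty$. Nothing is assumed about the limit. Let $\theta_1,\dots,\theta_{P_t}$ be the angles between consecutive directions, and put
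\[
F_t(L):=\frac1{P_t}\#\{j: e^t\theta_j\ge L\}.
\]

\begin{theorem}\label{thm:gap}
Let $\Gamma$ be a non-elementary Fuchsian group such that the directions of every orbit have a limiting distribution. Then $F(L):=\lim_{t\to\infty}F_t(L)$ exists for all $L>0$, and $F$ is continuous on $(0,\infty)$.

The hypothesis holds if $\Gamma$ has finite Bowen--Margulis--Sullivan measure, or if $\Gamma$ is a normal subgroup of a finitely generated Fuchsian group with amenable quotient.
\end{theorem}

For lattices, the pair correlation of directions was found by Boca, Popa and Zaharescu \cite{BPZ}, Kelmer and Kontorovich \cite{KK}, and Risager and S\"odergren \cite{RS}. Marklof and Vinogradov \cite{MV} obtained all local statistics. In infinite covolume, Zhang \cite{Zh} treated the gaps for certain Schottky groups. Lutsko \cite{Lu} then proved the limit theorem for counts in random discs for all Zariski dense, geometrically finite groups. This is the most general earlier result that we know, and we extend it in three ways.
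\begin{itemize}
\item Both hypotheses on the group are replaced by a necessary and sufficient condition (Theorem \ref{thm:main}). We verify it for groups whose orbit growth is not even known asymptotically (Theorem \ref{thm:classes}), and we show that it is not automatic (Theorem \ref{thm:counter}).
\item The centre of the disc may be drawn from a singular conformal measure. For the Patterson--Sullivan measure this gives a probability law that includes the empty disc, a case excluded in \cite{Lu} (Corollary \ref{cor}).
\item For finite Bowen--Margulis--Sullivan measure, the disc may shrink at any rate (Theorem \ref{thm:scales}).
\end{itemize}
We do not obtain rates of convergence.

As in \cite{MV,Lu}, we deduce the statistics from the equidistribution of large spheres, replacing thin cones by cylinders and cutting the cylinders off at a large height. Those papers get the equidistribution from mixing. We get it from the orbit itself, by reversing Margulis's counting argument. The key point is that a limiting distribution of directions forces the orbit to grow regularly.

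\medskip\noindent\textbf{Plan of the paper.} Section 2 gives the notation and the results. Sections 3 and 4 prove equidistribution of orbits and of spheres, and Section 5 proves the main theorem. Section 6 verifies the criterion, Section 7 treats other scales, and Section 8 constructs the counterexample. Theorem \ref{thm:gap} is proved in Section 9.

\section{Statement of Main Result}

\subsection{Hyperbolic Space and Conformal Measures}

We use the ball model of $\HH$, with the observer at the centre $o$. Let $S$ be the boundary sphere and $\omega$ its uniform probability measure. Define $\kappa_n$ by requiring that a disc of angular radius $2\epsilon$ have measure $\sim\kappa_n\epsilon^{n-1}$ as $\epsilon\to0$. The direction of $p\ne o$ is $\hat p=p/|p|$.

The function $\beta_p(x):=d(x,p)-d(o,p)$ extends continuously to $p\in\overline{\HH}$. For $\xi\in S$, $D=d(o,x)$ and $\theta=\angle_o(x,\xi)$,
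\begin{equation}\label{bus}
e^{\beta_\xi(x)}=\frac{|x-\xi|^2}{1-|x|^2}=e^D\sin^2\tfrac\theta2+e^{-D}\cos^2\tfrac\theta2 .
\end{equation}
An isometry $g$ has derivative $|g'(\xi)|=e^{-\beta_\xi(g^{-1}o)}$ on $S$. If $g$ is loxodromic, with attracting and repelling fixed points $g^\pm$, then its translation length is $\ell(g)=\beta_{g^+}(g^{-1}o)$.

Throughout, $\Gamma$ is a non-elementary discrete group of orientation-preserving isometries, $\Lambda$ is its limit set, and $\Gamma_w$ is the stabilizer of $w$. Put
\[
N_t(x,y):=\#\{\gamma\in\Gamma:d(x,\gamma y)\le t\},\qquad N_t:=N_t(o,o),\qquad \delta:=\limsup_{t\to\infty}\tfrac1t\log N_t>0 .
\]
The translation lengths of $\Gamma$ generate a dense subgroup of $\R$ \cite{Kim}.

A finite measure $\mu$ on $S$ is \emph{conformal of dimension $\alpha$} if $\mu(gB)=\int_B|g'|^\alpha d\mu$ for all $g\in\Gamma$ and all Borel sets $B$. We then put $d\mu_x=e^{-\alpha\beta_\xi(x)}d\mu$, so that $g_*\mu_x=\mu_{gx}$. Examples are $\omega$, of dimension $n-1$, and a Patterson--Sullivan probability measure $\nu$, of dimension $\delta$.

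A vector $\uu\in T^1\HH$ has a base point $\pi(\uu)$ and endpoints $\uu^\pm$. Two conformal measures define a $\Gamma$-invariant measure
\[
d\mm^{\mu',\mu}(\uu):=d\mu'_{\pi(\uu)}(\uu^-)\,d\mu_{\pi(\uu)}(\uu^+)\,dl,
\]
where $dl$ is arc length along geodesics. The same symbol denotes the measure on $\Gamma\backslash T^1\HH$ for which $\sum_\gamma\psi\circ\gamma$ has integral $\int\psi\,d\mm^{\mu',\mu}$. The Bowen--Margulis--Sullivan and Burger--Roblin measures are $\BMS=\mm^{\nu,\nu}$ and $\BR=\mm^{\nu,\omega}$. We write $|\cdot|$ for total mass, taken on the quotient for $\BMS$.

\begin{theorem}[{Roblin \cite[Chapter 1 and Th\'eor\`eme 4.1.1]{Ro03}}]\label{thm:roblin}
If $|\BMS|<\infty$, then $\nu$ is the only conformal probability measure of dimension $\delta$, it has no atoms, and
\[
N_t\sim\frac{e^{\delta t}}{\delta|\BMS|},\qquad \frac1{N_t}\sum_{d(o,\gamma o)\le t}\Dir(\gamma o,\gamma^{-1}o)\to\nu\otimes\nu .
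\]
Otherwise $N_t=o(e^{\delta t})$.
\end{theorem}

\subsection{Main Theorem}

Fix $w\in\HH$. For $s\in(0,\infty]$, $R>0$ and $v\in S$, let
\[
\cN_{t,s}(R,v):=\#\{p\in\Gamma w\setminus\{o\}:\ t-s<d(o,p)\le t,\ \angle_o(p,v)<2Re^{-t}\}.
\]
We usually omit the random direction $v$ from the notation.

Upper half-space coordinates $(\xx,h)\in\R^{n-1}\times\R_{>0}$ are \emph{adapted to $\uu$} if $\uu^-=\infty$, $\uu^+=0$ and $\pi(\uu)=(0,1)$. In such coordinates define the cylinder $\mathcal Z_\uu(s,R):=\{|\xx|<R,\ 1\le h<e^s\}$, and put
\[
\mathcal E_s(r,R):=\{\uu\in\Gamma\backslash T^1\HH:\ \#(\Gamma w\cap\mathcal Z_\uu(s,R))=r\}.
\]

\begin{theorem}\label{thm:main}
For any non-elementary discrete group $\Gamma$, the following are equivalent.
\begin{enumerate}
\item[(a)] For every $w$, the directions of $\Gamma w$ have a limiting distribution.
\item[(b)] For all $x,y\in\HH$ and $U\in\R$, the ratio $N_{t+U}(x,y)/N_t$ has a finite limit as $t\to\infty$.
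\item[(c)] For every $w$, every measure $\lambda$ with continuous density with respect to $\omega$, and all $r\ge1$, $R>0$ and $s<\infty$, the quantity $e^{(n-1)t}\lambda(\cN_{t,s}(R)=r)/N_t(o,w)$ has a finite limit.
\end{enumerate}
Suppose that they hold. Then the pairs $(\gamma o,\gamma^{-1}o)$ with $d(o,\gamma o)\le t$ have a limiting distribution $\cM$. Let $\mu$ be conformal of dimension $\alpha$, let $\lambda=f\mu$ with $f\ge0$ continuous, let $s\in(0,\infty]$, and let $R_t\to R\in(0,\infty)$. If $s=\infty$, assume that
\begin{equation}\label{frost}
\sup_{\xi\in S}\mu(B(\xi,\epsilon))\ll\epsilon^{\vartheta}\quad\text{for some }\vartheta>\alpha-\delta,
\end{equation}
which is always true for $\mu=\omega$. Then $\nu^f(B):=\int_{S\times B}f(\xi)\,d\cM(\xi,\eta)$ is conformal of dimension $\delta$, the numbers
\[
E_s(r,R):=\delta\,\mm^{\nu^f,\mu}(\mathcal E_s(r,R))\qquad(r\ge1)
\]
are finite and decay exponentially in $r$, and for some $c>0$
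\begin{equation}\label{mainlimit}
\lim_{t\to\infty}\sum_{r\ge1}e^{cr}\left|\frac{e^{\alpha t}}{N_t}\lambda(\cN_{t,s}(R_t)=r)-E_s(r,R)\right|=0 .
\end{equation}
For $\mu=\omega$, the limit is continuous in $(s,R)\in(0,\infty]\times(0,\infty)$, and
\begin{equation}\label{mean}
\sum_{r\ge1}rE_s(r,R)=\frac{\kappa_nR^{n-1}(1-e^{-\delta s})}{\#\Gamma_w}\,|\nu^f_w| .
\end{equation}
\end{theorem}

\begin{remark}
Take $\mu=\omega$. By \eqref{mean}, $E_s(r,R)\to0$ as $R\to0$. If $f$ is positive, \eqref{mean} also shows that the limit is non-zero. The law of $\cN_{t,s}(R)$ conditioned on $\cN_{t,s}(R)\ge1$ then converges, together with all its moments.
\end{remark}

\subsection{Groups Satisfying the Criterion}

We take finite generation to be part of the definition of geometric finiteness.

\begin{theorem}\label{thm:classes}
Conditions (a)--(c) hold, with $\cM=\nu\otimes\nu$, in each of the following cases.
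\begin{enumerate}
\item[(i)] $|\BMS|<\infty$.
\item[(ii)] $\Gamma$ is normal in a geometrically finite group $\Gamma_0$, the quotient $\Gamma_0/\Gamma$ is amenable, and $\nu$ is the Patterson--Sullivan measure of $\Gamma_0$.
\end{enumerate}
Thus $\nu^f=C_\lambda\nu$, where $C_\lambda:=\int f\,d\nu$.
\end{theorem}

Case (i) contains all geometrically finite groups and the geometrically infinite examples of Peign\'e \cite{Pe}. Case (ii) contains every term of the derived series of a geometrically finite group, and the fibre groups of fibred hyperbolic $3$-manifolds of finite volume.

\begin{corollary}\label{cor}
Let $\Gamma$ be any non-elementary discrete group, and let $\lambda=f\omega$, $s$ and $R_t\to R$ be as above. For $r\ge1$,
\begin{equation}\label{lutsko}
\lim_{t\to\infty}e^{(n-1-\delta)t}\lambda(\cN_{t,s}(R_t)=r)=\frac{C_\lambda}{|\BMS|}\BR(\mathcal E_s(r,R))
\end{equation}
if $|\BMS|<\infty$, and the limit is $0$ otherwise.

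If $|\BMS|<\infty$ and $\lambda=f\nu$ is a probability measure with $f$ continuous, then for all $r\ge0$ and $s<\infty$,
\[
\lim_{t\to\infty}\lambda(\cN_{t,s}(R_t)=r)=\BMS(\mathcal E_s(r,R))/|\BMS| .
\]
For geometrically finite $\Gamma$ this also holds with $s=\infty$.
\end{corollary}

\begin{remark}
The main theorem of \cite{Lu} is \eqref{lutsko} for Zariski dense, geometrically finite groups. The discs there have measure $\sigma P^{-(n-1)/\delta}$, where $P$ is the number of points in the shell, and this corresponds to a convergent $R_t$. (The shell is printed in \cite{Lu} as $s<d<t$, but the stated limit is the one for $t-s<d\le t$.)
\end{remark}

Recall that $\Gamma$ is of \emph{divergence type} if $\sum_\gamma e^{-\delta d(o,\gamma o)}=\infty$. One might hope that the statistics converge for all groups, or at least for these. They do not.

\begin{theorem}\label{thm:counter}
For every $n\ge2$ there is a non-elementary discrete group of divergence type such that, for $w=o$ and every large $R$, the conditional probability
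$\omega(\cN_{t,\infty}(R)\ge2\mid\cN_{t,\infty}(R)\ge1)$
has no limit as $t\to\infty$.
\end{theorem}

\subsection{Other Scales}

Let $P_t$ be the number of $p\in\Gamma w$ with $0<d(o,p)\le t$. In coordinates adapted to $\uu$, put
\[
Y(\uu):=\int_{|\xx|<1}(1+|\xx|^2)^\delta\,d\nu_{\pi(\uu)}(\xx).
\]
This is the Patterson--Sullivan mass of the unit ball about $\uu$ in its expanding horosphere.

\begin{theorem}\label{thm:scales}
Suppose that $|\BMS|<\infty$, and let $\lambda=f\omega$ with $f\ge0$ continuous. Write $\cN=\cN_{t,\infty}(R_t)$ and $\rho_t=R_te^{-t}$.
\begin{enumerate}
\item[(i)] If $R_t\to0$, then $\lambda(\cN=1)=(\kappa_nC_\lambda+o(1))P_t\rho_t^{n-1}$ and $\lambda(\cN\ge2)=o(P_t\rho_t^{n-1})$.
\item[(ii)] If $R_t\to\infty$ and $\rho_t\to0$, then for all but countably many $a>0$,
\[
\lim_{t\to\infty}\rho_t^{-(n-1-\delta)}\lambda(\cN>aP_{\log R_t})=\frac{C_\lambda}{|\BMS|}\BR(Y>a)<\infty .
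\]
\end{enumerate}
\end{theorem}

\section{Equidistribution Theorems}

On $\overline{\HH}\times\overline{\HH}\times[-\infty,\infty)$, with coordinates $(\xi,\eta,u)$, consider the measures
\[
\Omega_t:=\frac1{N_t}\sum_{\gamma\in\Gamma}\Dir\big(\gamma o,\ \gamma^{-1}o,\ d(o,\gamma o)-t\big).
\]
Convergence of measures means vague convergence. Note that the sets $\{u\le U\}$ are compact.

\begin{theorem}\label{thm:equi}
Each of (a) and (b) is equivalent to the existence of a probability measure $\cM$ on $\Lambda\times\Lambda$ such that
\begin{equation}\label{joint}
\Omega_t\to\cM\otimes\delta e^{\delta u}du .
\end{equation}
\end{theorem}

Call a sequence $t_k\to\infty$ \emph{tame} if $N_{t_k+U}/N_{t_k}$ is bounded for each $U$. A tame sequence has a subsequence along which $\Omega_t$ converges. We call the resulting limits \emph{limit measures}.

\begin{lemma}\label{lem:limit}
A limit measure $\Omega=\lim\Omega_{t_k}$ is non-zero, symmetric in $\xi$ and $\eta$, carried by $\Lambda\times\Lambda\times\R$, and invariant under
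\[
T_g(\xi,\eta,u):=(g\xi,\ \eta,\ u+\beta_\xi(g^{-1}o))\qquad(g\in\Gamma).
\]
For $x,y\in\HH$, the measures $N_{t_k}^{-1}\sum_\gamma\Dir(\gamma y,\,d(x,\gamma y)-t_k)$ converge to the image of $\Omega$ under $(\xi,\eta,u)\mapsto(\xi,\,u+\beta_\xi(x)+\beta_\eta(y))$.
\end{lemma}

\begin{proof}
We have $\Omega(u\le0)\ge1$, and the symmetry comes from $\gamma\mapsto\gamma^{-1}$. Any finite set of $\gamma$ is negligible, so $\xi,\eta\in\Lambda$ almost everywhere. For fixed $y$, the Euclidean distance $|\gamma y-\gamma o|$ tends to $0$ as $\gamma\to\infty$. The last assertion therefore follows from the identity
\[
d(x,\gamma y)=d(o,\gamma o)+\beta_{\gamma y}(x)+\beta_{\gamma^{-1}o}(y).
\]
The map $T_g$ sends the atom of $\gamma$ to the atom of $g\gamma$, up to an error tending to $0$ in the second coordinate. This gives the invariance. Finally, the part of $\Omega$ at $u=-\infty$ projects to a finite $\Gamma$-invariant measure on $S$. Such a measure is carried by the fixed points of each loxodromic element, so it vanishes.
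\end{proof}

The next lemma is an elementary case of an argument used to classify horocycle-invariant measures; compare \cite{Sa}.

\begin{lemma}\label{lem:rigid}
Let $\Gamma$ act measurably on a $\sigma$-finite measure space $(W,J)$, and let $\kappa\ne0$ be a Radon measure on $\R$. Suppose that for each $g\in\Gamma$ a map $(z,u)\mapsto(gz,u+c_g(z))$ preserves $J\otimes\kappa$. Then $J$ is quasi-invariant. If $\ell(g)$ lies in the essential range of $c_g$ for each loxodromic $g$, then there are $C>0$ and $a\in\R$ with
\[
d\kappa=Ce^{au}du,\qquad J(gB)=\int_Be^{-ac_g}dJ .
\]
\end{lemma}

\begin{proof}
For a bounded interval $I$, invariance gives $J(gB)\kappa(I)=\int_B\kappa(I-c_g(z))\,dJ(z)$. Hence $B\mapsto J(gB)$ has a density $j_g$ with respect to $J$. Using rational intervals, we get $\kappa(\cdot-c_g(z))=j_g(z)\kappa$ for almost every $z$.

The numbers $c$ for which $\kappa(\cdot-c)$ is proportional to $\kappa$ form a closed subgroup of $\R$. It contains all translation lengths, so it is $\R$. The factor of proportionality is a continuous homomorphism $c\mapsto e^{-ac}$, and then $e^{-au}\kappa$ is translation invariant.
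\end{proof}

\begin{lemma}\label{lem:tame}
Suppose there is an $a$ such that every limit measure satisfies $\Omega(u\le U)=e^{aU}$ for all $U$. Then every sequence $t_k\to\infty$ is tame, and $a=\delta$.
\end{lemma}

\begin{proof}
Fix $A>\max(a,n-1)$. Since $N_\sigma\ll e^{(n-1)\sigma}$, the upper semicontinuous function $N_\sigma e^{-A\sigma}$ attains its maximum over $[t,\infty)$ at some $t^*$. Then $N_{t^*+U}\le e^{AU}N_{t^*}$ for $U\ge0$, so every sequence of such points tending to infinity is tame. By hypothesis, $N_{t^*-1}/N_{t^*}\to e^{-a}>e^{-A}$.

For large $t$, maximality now forces $t^*-1<t$. Therefore, for $U\ge0$,
\[
N_{t+U}\le e^{AU}N_{t^*}\le e^{A(U+1)}N_{t^*-1}\le e^{A(U+1)}N_t .
\]
So all sequences are tame. It follows that $N_{t+1}/N_t\to e^a$, and hence $a=\delta$.
\end{proof}

\begin{lemma}\label{lem:unique}
Given $H:\HH\times\HH\to[0,\infty)$, there is at most one measure $\Omega$ on $S\times S\times\R$ such that, for all $x,y,U$,
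\begin{equation}\label{data}
\Omega\big(u+\beta_\xi(x)+\beta_\eta(y)\le U\big)=e^{\delta U}H(x,y).
\end{equation}
\end{lemma}

\begin{proof}
We claim that a measure $\Theta$ on $S\times\R$ with $\Theta(u\le U)\ll e^{\delta U}$ is determined by the laws of the functions $u+\beta_\xi(x)$, $x\in\HH$. By \eqref{bus}, $e^{u+\beta_\xi(x)}=X\cdot Q$, where
\[
X=\frac{(1+|x|^2,\,2x)}{1-|x|^2},\qquad Q=e^u(1,-\xi).
\]
The vectors $cX$ with $c>0$ fill an open cone in $\R^{n+1}$. On this cone the Laplace transform $\int e^{-cX\cdot Q}d\Theta$ is finite and known. It determines the law of $Q$, and hence $\Theta$.

Apply the claim to the law of $(\xi,u+\beta_\eta(y))$ under $\Omega$. For each Borel set $B\subset S$ and each $y$, this determines the law of $u+\beta_\eta(y)$ on $\{\xi\in B\}$. A second application determines the law of $(\eta,u)$ on $\{\xi\in B\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
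\emph{(a) implies (b).} Let $\sigma^y$ be the limiting distribution of the directions of $\Gamma y$, and let $\Omega$ be a limit measure. Let $\Theta^y$ be the law of $(\xi,u+\beta_\eta(y))$ under $\Omega$, and let $\kappa^y$ be its second marginal. By Lemma \ref{lem:limit} and (a),
\[
\Theta^y(\,\cdot\times(-\infty,U])=\kappa^y((-\infty,U])\,\sigma^y
\]
whenever $U$ is not an atom of $\kappa^y$. Thus $\Theta^y=\sigma^y\otimes\kappa^y$.

Apply Lemma \ref{lem:rigid} with $c_g(\xi)=\beta_\xi(g^{-1}o)$. The support of $\sigma^y$ is $\Gamma$-invariant, so it contains every $g^+$. The function $c_g$ is continuous and $c_g(g^+)=\ell(g)$. Hence
\[
\kappa^y((-\infty,U])=C_ye^{a_yU}
\]
with $a_y>0$, and $\sigma^y$ is conformal of dimension $a_y$.

The exponent $a_o$ is determined by $\sigma^o$, so it does not depend on $\Omega$. Also $C_o=1$, because $\Omega_t(u\le0)=1$. By Lemma \ref{lem:tame}, all sequences are tame and $a_o=\delta$. Since $|\beta_\eta(y)|\le d(o,y)$, we get $a_y=\delta$ for every $y$. Along the sequence defining $\Omega$,
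\[
\frac{N_{t_k+U}(x,y)}{N_{t_k}}\to C_ye^{\delta U}\int e^{-\delta\beta_\xi(x)}d\sigma^y(\xi).
\]
The symmetry $N_t(o,y)=N_t(y,o)$ gives $C_y=\int e^{-\delta\beta_\xi(y)}d\sigma^o$. So the limit does not depend on the sequence, which proves (b).

\emph{(b) implies \eqref{joint}.} All sequences are tame. The limit of $N_{t+U}/N_t$ is monotone and multiplicative in $U$, so by the definition of $\delta$ it is $e^{\delta U}$. Put $H(x,y)=\lim N_t(x,y)/N_t$. By Lemma \ref{lem:limit}, every limit measure satisfies \eqref{data} for all but countably many $U$, and hence for all $U$. So there is exactly one limit measure $\Omega$.

The image of $e^{\delta c}\Omega$ under $u\mapsto u+c$ also satisfies \eqref{data}, so it equals $\Omega$. As $c$ is arbitrary, $\Omega$ has the form \eqref{joint}.

Finally, \eqref{joint} implies (a) by Lemma \ref{lem:limit}.
\end{proof}

The $T_g$-invariance of the limit in \eqref{joint} says that $\cM(gB\times B')=\int_{B\times B'}|g'(\xi)|^\delta d\cM$. By symmetry the same holds in the second variable. Thus $\nu^f$ is conformal of dimension $\delta$.

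\section{Spherical Averages}

We use the extended continuous mapping theorem in the following form.
\begin{quote}
$(*)$ Let $\Theta_t\to\Theta$, and let $\phi_t$ be uniformly bounded Borel functions supported in one compact set. Suppose that for $\Theta$-almost every $z$ we have $\phi_{t_k}(z_k)\to\phi(z)$ whenever $t_k\to\infty$ and $\operatorname{supp}\Theta_{t_k}\ni z_k\to z$. Then $\int\phi_t\,d\Theta_t\to\int\phi\,d\Theta$.
\end{quote}
Let $\uu_t(y,\zeta)$ be the tangent vector at time $t$ to the ray from $y$ to $\zeta\in S$. For $\lambda=f\mu$ as in Theorem \ref{thm:main}, define a measure on $T^1\HH$ by
\[
\Sigma_t(\psi):=\frac{e^{\alpha t}}{N_t}\sum_{\gamma\in\Gamma}\int\psi(\gamma^{-1}\uu_t(o,v))\,d\lambda(v).
\]

\begin{theorem}\label{thm:sph}
If \eqref{joint} holds, then $\Sigma_t\to\delta\,\mm^{\nu^f,\mu}$.
\end{theorem}

\begin{proof}
Let $\psi$ be continuous and supported on vectors based within distance $D$ of $o$. Put $\psi_1(\uu)=\psi(\uu)e^{-\alpha\beta_{\uu^+}(\pi(\uu))}$, and extend $f$ continuously to $\overline{\HH}$.

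In the term of $\gamma$, substitute $v=\gamma\zeta$ and write $y=\gamma^{-1}o$. Then $d\mu(v)=e^{-\alpha\beta_\zeta(y)}d\mu(\zeta)$ and $\beta_\zeta(y)=t+\beta_\zeta(\pi(\uu_t(y,\zeta)))$. Hence
\[
\Sigma_t(\psi)=\frac1{N_t}\sum_\gamma\int\psi_1(\uu_t(\gamma^{-1}o,\zeta))\,f(\gamma\zeta)\,d\mu(\zeta).
\]
Where the integrand is non-zero, we have $|d(o,\gamma o)-t|\le D$, and the ray from $o$ to $\gamma\zeta$ passes within $D$ of $\gamma o$. There are $O(N_t)$ such terms, so replacing $f(\gamma\zeta)$ by $f(\gamma o)$ changes $\Sigma_t(\psi)$ by $o(1)$.

For $\zeta\ne\eta$, let $\uu(\eta,\zeta,u)$ be the vector on the geodesic from $\eta$ to $\zeta$ whose base point $q$ satisfies $\beta_\eta(q)=-u$. Suppose that $t_k\to\infty$, $y_k\to\eta$ and $d(o,y_k)-t_k\to u$. The base point $q_k$ of $\uu_{t_k}(y_k,\zeta)$ satisfies $\beta_{y_k}(q_k)=t_k-d(o,y_k)$. So $\uu_{t_k}(y_k,\zeta)$ tends to $\uu(\eta,\zeta,u)$ if $\zeta\ne\eta$, and it leaves every compact set if $\zeta=\eta$.

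Dominated convergence in $\zeta$, followed by $(*)$ for $\Omega_t$, gives
\[
\Sigma_t(\psi)\to\int f(\xi)\int_\R\int_{\zeta\ne\eta}\psi_1(\uu(\eta,\zeta,u))\,d\mu(\zeta)\,\delta e^{\delta u}du\,d\cM(\xi,\eta).
\]
Since $du$ is arc length and $e^{\delta u}=e^{-\delta\beta_\eta(q)}$, this equals $\delta\,\mm^{\nu^f,\mu}(\psi)$.
\end{proof}

\section{Projection Statistics}

Use coordinates adapted to $\uu$. The point at distance $t$ behind $\pi(\uu)$ is $z_t=(0,e^t)$. For $p=(\xx,h)$ and $\theta=\angle_{z_t}(p,\uu^+)$,
\begin{equation}\label{coords}
\tan\theta=\frac{2|\xx|e^t}{e^{2t}-|\xx|^2-h^2},\qquad 2\cosh d(z_t,p)=\frac{e^{2t}+|\xx|^2+h^2}{he^t}.
\end{equation}
If $\theta<\pi/2$, then $|\xx|^2+h^2<e^{2t}$, and so
\begin{equation}\label{rough}
|\xx|\le\tfrac12e^t\tan\theta,\qquad |d(z_t,p)-t+\log h|\le\log2 .
\end{equation}
Define the truncated cone
\[
\mathcal C_t(\uu):=\{p\ne z_t:\ t-s<d(z_t,p)\le t,\ \theta<2R_te^{-t}\}.
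\]
Then $\cN_{t,s}(R_t,v)=\#(\Gamma w\cap\mathcal C_t(\uu_t(o,v)))$. For large $t$, \eqref{rough} places the cone in $\{|\xx|\le2R,\ \frac12\le h\le2e^s\}$. This set lies within bounded distance of a geodesic segment of length $s$. The orbit is uniformly separated, so
\begin{equation}\label{linear}
\cN_{t,s}(R_t,v)\le K(1+s),
\end{equation}
with $K$ independent of $s$, of $v$ and of large $t$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In Steps 1--3 we assume \eqref{joint}. Put $e_{t,s}(r)=e^{\alpha t}N_t^{-1}\lambda(\cN_{t,s}(R_t)=r)$ and $\mm=\delta\,\mm^{\nu^f,\mu}$.

\textbf{Step 1: $s<\infty$.} Let
\[
\psi_t(\uu):=\frac1{r\,\#\Gamma_w}\one\big[w\in\mathcal C_t(\uu),\ \#(\Gamma w\cap\mathcal C_t(\uu))=r\big],
\]
and define $\psi$ in the same way with $\mathcal Z_\uu(s,R)$ in place of the cone. The sum of $\psi_t$ over $\Gamma$ is the indicator that the cone contains exactly $r$ orbit points. Thus $e_{t,s}(r)=\Sigma_t(\psi_t)$, and likewise $E_s(r,R)=\mm(\psi)$.

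The functions $\psi_t$ are supported in one compact set. By \eqref{coords}, $e^t\theta\to2|\xx|$ and $d(z_t,p)-t\to-\log h$ locally uniformly. Hence $\psi_{t_k}(\uu_k)\to\psi(\uu)$ whenever $\uu_k\to\uu$ and no orbit point lies on $\partial\mathcal Z_\uu(s,R)$.

Moving $\uu$ along its geodesic dilates the coordinates $(\xx,h)$. A given orbit point therefore lies on this boundary for at most three vectors on each geodesic, and the exceptional vectors form an $\mm$-null set. Theorem \ref{thm:sph} and $(*)$ give $e_{t,s}(r)\to E_s(r,R)$. Together with \eqref{linear}, this proves \eqref{mainlimit}.

\textbf{Step 2: $s=\infty$.} Let $p=\gamma w$ with $0<D=d(o,p)\le t$, and let $B$ be the disc of radius $2R_te^{-t}$ about $\hat p$. By \eqref{bus}, $|(\gamma^{-1})'|\asymp e^D$ on $B$. So $\gamma^{-1}B$ has diameter $O(e^{D-t})$, and \eqref{frost} gives
\[
\mu(B)\ll e^{-\alpha D}\mu(\gamma^{-1}B)\ll e^{-\alpha t}e^{(\alpha-\vartheta)(t-D)}.
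\]
Choose $\delta'$ with $\max(0,\alpha-\vartheta)<\delta'<\delta$. Since $N_{t-1}/N_t\to e^{-\delta}$, we have $N_{t-j}(o,w)\ll e^{-\delta'j}N_t$ uniformly in $j\ge0$. Summing over shells of width one, we obtain
\begin{equation}\label{tail}
\frac{e^{\alpha t}}{N_t}\int(\cN_{t,\infty}-\cN_{t,s})\,d\lambda\ll e^{-\epsilon s},\qquad \epsilon=\delta'-\alpha+\vartheta>0,
\end{equation}
uniformly in $s$ and in large $t$.

By Step 1 and monotone convergence, the same bound holds for the integral of $\#(\Gamma w\cap\mathcal Z_\uu(\infty,R)\setminus\mathcal Z_\uu(s,R))$ against $\mm$ on the quotient. Hence $|e_{t,\infty}(r)-e_{t,s}(r)|$ and $|E_\infty(r,R)-E_s(r,R)|$ are both $O(e^{-\epsilon s})$. It follows that $e_{t,\infty}(r)\to E_\infty(r,R)$.

By \eqref{linear}, $e_{t,s}(r)=0$ when $r>K(1+s)$. So $e_{t,\infty}(r)\ll e^{-\epsilon r/K}$, and dominated convergence gives \eqref{mainlimit} for $c<\epsilon/K$.

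\textbf{Step 3: the first moment.} For $\mu=\omega$ and any $\Gamma$, integrating over $v$ gives
\begin{equation}\label{first}
e^{(n-1)t}\int\cN_{t,s}(R)\,d\lambda=\kappa_nR^{n-1}\sum_{\substack{p\in\Gamma w\setminus\{o\}\\ t-s<d(o,p)\le t}}f(\hat p)+o(P_t).
\end{equation}
Under \eqref{joint}, Lemma \ref{lem:limit} evaluates the sum and yields \eqref{mean}. If $s\le s'$ and $R\le R'$, the cylinders are nested. So $|E_{s'}(r,R')-E_s(r,R)|$ is at most the difference of the two values of \eqref{mean}, which proves continuity.

\textbf{Step 4: the equivalence.} Theorem \ref{thm:equi} and Step 1 show that (a) and (b) are equivalent and imply (c). Assume (c). By \eqref{linear}, the sum in \eqref{first} divided by $P_t$ converges, for every $f$ and every finite $s$. Taking $f=1$ and $s=1$ shows that $P_{t-1}/P_t$ has a limit $q$. We have $q<1$ because $\delta>0$. For integer $s$, the proportion of points outside the shell tends to $q^s$, which is arbitrarily small. So the average of $f$ over all $P_t$ directions converges. This is (a).
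\end{proof}

\section{Finite Measure and Amenable Covers}

\begin{proof}[Proof of Theorem \ref{thm:classes}(i) and Corollary \ref{cor}]
Theorem \ref{thm:roblin}, applied at the radii $t+U$, gives \eqref{joint} with $\cM=\nu\otimes\nu$. Substituting the asymptotic for $N_t$ in \eqref{mainlimit} gives both formulas of the corollary for $r\ge1$. The case $r=0$ of the second follows by taking complements.

For geometrically finite $\Gamma$, the global measure formula \cite{SV} gives \eqref{frost} for $\nu$ with $\vartheta=\min(\delta,2\delta-k)>0$. Here $k$ is the largest rank of a cusp, or $0$ if there is none. Finally, if $|\BMS|=\infty$, then the limit in \eqref{lutsko} vanishes by \eqref{first} and Theorem \ref{thm:roblin}.
\end{proof}

We turn to case (ii). For abelian covers of compact manifolds, much more is known \cite{OP}. In general we follow the principle, used by Dougall and Sharp for random walks \cite{DS}, that large deviation estimates yield ratio limits in amenable settings.

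We need two more theorems of Roblin. For any non-elementary discrete group, $\frac1t\log N_t\to\delta$ \cite{Ro02}. A normal subgroup with amenable quotient has the same critical exponent as the ambient group \cite{Ro05}. We also use that geometrically finite groups have finite $\BMS$ \cite{Su84}, and the following result.

\begin{theorem}[Mor \cite{Mor}]\label{thm:mor}
Let $\Gamma_0$ be non-elementary and geometrically finite, with critical exponent $\delta$, and let $T_k\to\infty$. Let $\mathcal G_k$ be a set of periodic orbits of the geodesic flow on $\Gamma_0\backslash T^1\HH$, of length at most $T_k$, with $\#\mathcal G_k\ge e^{(\delta-o(1))T_k}$. Then the normalized length measures on $\mathcal G_k$ converge to the normalized Bowen--Margulis--Sullivan measure of $\Gamma_0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:classes}(ii)]
Assume first that $\Gamma_0$ is torsion-free. Let $\Omega=\lim\Omega_{t_k}$ be a limit measure of $\Gamma$. On $\{\xi\ne\eta\}$ put
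\[
l:=u+2\log\frac{|\xi-\eta|}2,\qquad dJ:=\Big(\frac{|\xi-\eta|}2\Big)^{-2\delta}d\nu(\xi)\,d\nu(\eta).
\]

\textbf{Step 1.} We show that on $\{\xi\neq\eta\}$, in the coordinates $(\xi,\eta,l)$, we have $\Omega=J\otimes\kappa$ for some Radon measure $\kappa$.

Let $\xi\ne\eta$ be points of $S$. A sequence of isometries satisfies $(\gamma o,\gamma^{-1}o)\to(\xi,\eta)$ if and only if its terms are eventually loxodromic, $\ell(\gamma)\to\infty$ and $(\gamma^+,\gamma^-)\to(\xi,\eta)$. Indeed, in the forward direction \eqref{bus} shows that $\gamma$ and $\gamma^{-1}$ eventually contract small discs about $\xi$ and $\eta$ into themselves. In the other direction, the axes meet a fixed compact set. For such a sequence, \eqref{bus} gives
\[
\ell(\gamma)=\beta_{\gamma^+}(\gamma^{-1}o)=d(o,\gamma o)+2\log\frac{|\xi-\eta|}2+o(1).
\]
Let $I$ be a bounded interval whose endpoints are not among the countably many $c$ with $\Omega(l=c)>0$. For continuous $\phi$ with compact support in $\{\xi\ne\eta\}$, it follows that
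\begin{equation}\label{axes}
\int\phi(\xi,\eta)\one_I(l)\,d\Omega=\lim_{k\to\infty}\frac1{N_{t_k}}\sum_{\substack{\gamma\in\Gamma\\ \ell(\gamma)\in t_k+I}}\phi(\gamma^+,\gamma^-).
\end{equation}

Suppose a contributing $\gamma$ is a proper power of some $g\in\Gamma_0$. The axis of $g$ meets a fixed compact set, so $\ell(g)$ is bounded below and $d(o,go)\le t_k/2+O(1)$. There are therefore $O(t_ke^{\delta t_k/2})=o(N_{t_k})$ such terms, and we discard them.

Let $\mathcal G_k$ be the set of primitive periodic orbits in $\Gamma_0\backslash T^1\HH$ with length in $t_k+I$ whose conjugacy class lies in $\Gamma$. Choose a continuous, compactly supported function on $T^1\HH$ whose integral along the geodesic from $\eta$ to $\xi$ is $\phi(\xi,\eta)$. Let $\Phi$ be its sum over $\Gamma_0$. Since $\Gamma$ is normal, the remaining sum in \eqref{axes} equals $\sum_{c\in\mathcal G_k}\int_c\Phi$. The integral of $\Phi$ against the Bowen--Margulis--Sullivan measure of $\Gamma_0$ is $J(\phi)$.

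If \eqref{axes} is non-zero for some $\phi$, then $\#\mathcal G_k\gg N_{t_k}/t_k=e^{(\delta-o(1))t_k}$. By Theorem \ref{thm:mor}, \eqref{axes} is then $J(\phi)$ times a constant independent of $\phi$. This is trivially so if \eqref{axes} always vanishes. Letting $I$ vary completes Step 1.

\textbf{Step 2.} The diagonal $\{\xi=\eta\}$ is $\Omega$-null. Indeed, for loxodromic $g\in\Gamma$, the map $T_g$ sends $\{\xi=\eta\ne g^\pm\}$ into $\{\xi=g\eta\ne\eta\}$. The latter set is null by Step 1, since $\nu$ has no atoms. Now use two loxodromic elements with no common fixed point. In particular, $\kappa\ne0$.

\textbf{Step 3.} The group $\Gamma$ acts by $(\xi,\eta)\mapsto(g\xi,\eta)$ on the $J$-conull set $\{\eta\notin\Gamma\xi\}$. On this set, $T_g$ adds to $l$ the quantity
\[
c_g(\xi,\eta)=\beta_\xi(g^{-1}o)+2\log\frac{|g\xi-\eta|}{|\xi-\eta|}.
\]
This function is continuous near $(g^+,g^-)\in\operatorname{supp}J$, where it takes the value $\ell(g)$. Conformality of $\nu$ gives $J(gB)=\int_Be^{-\delta c_g}dJ$. So Lemma \ref{lem:rigid} yields $d\kappa=Ce^{\delta l}dl$.

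Returning to the coordinate $u$ and using $\Omega_t(u\le0)=1$, we find $\Omega=\nu\otimes\nu\otimes\delta e^{\delta u}du$. By Lemma \ref{lem:tame} every sequence is tame, so \eqref{joint} holds.

\textbf{Step 4.} In general, Selberg's lemma gives a torsion-free subgroup $\Gamma_1$ of finite index in $\Gamma_0$. It has the same Patterson--Sullivan measure. The above applies to $\Gamma'=\Gamma\cap\Gamma_1$, for which the limit in (b) is therefore $e^{\delta U}|\nu_x||\nu_y|$. Sum over the finitely many cosets $\Gamma'\gamma_i$ in $\Gamma$, and use $|\nu_{\gamma_iy}|=|\nu_y|$. This gives the same limit for $\Gamma$, and Lemma \ref{lem:unique} gives $\cM=\nu\otimes\nu$.
\end{proof}

\section{Smaller and Larger Discs}

\begin{lemma}\label{lem:pairs}
Assume \eqref{joint}, and let $L\ge0$. If $L=0$, assume also that the marginals of $\cM$ have no atoms. Among the $P_t$ orbit points, let $Q_t(\epsilon)$ be the number of $p$ for which another of these points $p'$ satisfies $|e^t\angle_o(p,p')-L|\le\epsilon$. Then
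\[
\lim_{\epsilon\to0}\limsup_{t\to\infty}Q_t(\epsilon)/P_t=0 .
\]
\end{lemma}

\begin{proof}
Fix $s$, and let $\epsilon\le1$. By \eqref{linear}, pairs with a member at distance at most $t-s$ from $o$ account for $O((1+s)P_{t-s})$ points $p$. In the limit this is a proportion $O((1+s)e^{-\delta s})$.

The remaining pairs are a bounded distance apart. So they have the form $(\gamma w,\gamma w')$, with $w'$ in a finite subset of $\Gamma w\setminus\{w\}$. Let $(\xi,\eta,u)$ be the atom of $\gamma$ in $\Omega_t$. Then $u$ is bounded, and the sine rule gives
\[
e^t\angle_o(\gamma w,\gamma w')=2\sinh d(w,w')\,\sin\angle_w(\eta,w')\,e^{-u-\beta_\eta(w')}+o(1).
\]
The main term is continuous up to the boundary. Its level set at $L$ is null for the limit measure. Indeed, for $L>0$ it contains at most one $u$ for each $\eta$, and for $L=0$ it confines $\eta$ to two points of $S$. Let $t\to\infty$, then $\epsilon\to0$, and finally $s\to\infty$.
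\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scales}]
For (i), place a disc of radius $2\rho_t$ about each of the $P_t$ directions. By Lemma \ref{lem:pairs} with $L=0$, all but $o(P_t)$ of these discs meet no other. The sum of their $\lambda$-measures is $(\kappa_nC_\lambda+o(1))P_t\rho_t^{n-1}$. This proves (i).

For (ii), put $T=\log R_t$ and $\tau=t-T$. Both tend to infinity, and the disc has radius $2e^{-\tau}$. Define the $\Gamma$-invariant function
\[
Y_t(\uu):=P_T^{-1}\#\{p\in\Gamma w:\ \tau<d(z_\tau,p)\le t,\ \angle_{z_\tau}(p,\uu^+)<2e^{-\tau}\}.
\]
Let $\lambda_\tau$ be the image of $e^{(n-1-\delta)\tau}\lambda$ in $\Gamma\backslash T^1\HH$ under $v\mapsto\uu_\tau(o,v)$. Theorems \ref{thm:roblin} and \ref{thm:sph} give $\lambda_\tau\to\mm:=C_\lambda\BR/|\BMS|$.

The points with $d(o,p)\le\tau$ contribute $O(1/P_T)$ to $e^{(n-1-\delta)\tau}\int\cN/P_T\,d\lambda$. By Markov's inequality, it is therefore enough to prove that $\lambda_\tau(Y_t>a)\to\mm(Y>a)<\infty$ whenever $\mm(Y=a)=0$. Computing as in \eqref{first}, and using $P_t/P_T\sim e^{\delta\tau}$, we also get
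\begin{equation}\label{total}
\int Y_t\,d\lambda_\tau\to\kappa_nC_\lambda .
\end{equation}

\textbf{Step 1: convergence on compact sets.} Let $q=\pi(\uu)$. By \eqref{rough}, the points counted by $Y_t$ lie in $\{|\xx|\le2,\ h\le2\}$. In this region \eqref{coords} gives, as $\tau\to\infty$ and $h\to0$,
\[
e^\tau\theta=2|\xx|+o(1),\qquad d(z_\tau,p)=\tau+d(q,p)-\log(1+|\xx|^2)+o(1).
\]
Only boundedly many of the points have $h$ above a given positive number. By Lemma \ref{lem:limit},
\[
P_T^{-1}\sum_{p\in\Gamma w}\Dir(p,\,d(q,p)-T)\to\nu_q\otimes\delta e^{\delta u}du .
\]
Hence the $Y_t$ are locally uniformly bounded. Moreover $Y_{t_k}(\uu_k)\to Y(\uu)$ whenever $\uu_k\to\uu$ and the sphere $\{|\xx|=1\}$ is $\nu$-null. This last condition fails for only countably many vectors on each geodesic. So for continuous, compactly supported $\chi$ with $0\le\chi\le1$, $(*)$ gives
\begin{equation}\label{local}
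\int\chi Y_t\,d\lambda_\tau\to\int\chi Y\,d\mm,\qquad \int_{Y_t>a}\chi\,d\lambda_\tau\to\int_{Y>a}\chi\,d\mm .
\end{equation}

\textbf{Step 2: no mass escapes.} The measures $\BR$ and $\BMS$ disintegrate over expanding horospheres with the same transverse measure. Their conditional measures on $\{h=1\}$ are $(1+|\xx|^2)^{n-1}d\omega_q$ and $(1+|\xx|^2)^\delta d\nu_q$. The first is the Lebesgue measure that gives a unit ball mass $\kappa_n$.

Consider the pairs of vectors on a common horosphere with $|\xx-\xx'|<1$. Give them the product of the two conditional measures, integrated against the transverse measure. This measure is $\Gamma$-invariant, and its two projections are $Y\BR$ and $\kappa_n\BMS$. Taking total masses on the quotient gives $\int Y\,d\BR=\kappa_n|\BMS|$. Thus $\int Y\,d\mm=\kappa_nC_\lambda$.

Comparing with \eqref{total} and \eqref{local}, we find $\int(1-\chi)Y_t\,d\lambda_\tau\to\int(1-\chi)Y\,d\mm$. The right side is arbitrarily small for suitable $\chi$. By Markov's inequality, we may therefore remove $\chi$ from the second limit in \eqref{local}.
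\end{proof}

\section{A Group Without Limiting Statistics}

We add generators to a Schottky group in widely spaced batches. This is in the spirit of the classical renewal sequences that fail the strong ratio limit property.

A \emph{letter} is a translation $g$ along a diameter of the ball. Let $H_g$ be the closure in $\overline{\HH}$ of $\{x:d(x,go)\le d(x,o)\}$. It contains $g^+$ and has Euclidean diameter $O(e^{-\ell(g)/2})$, and $H_{g^{-1}}=-H_g$. An \emph{alphabet} is a set of letters, closed under inversion, whose sets $H_g$ are pairwise disjoint.

If $x\notin H_{g^{-1}}$, then $gx\in H_g$. For such $x\in\HH$ we also have $d(o,gx)>d(o,x)$. So a reduced word beginning with $g$ maps $o$ into $H_g$. Its displacement of $o$ strictly increases when it is lengthened on the left and, by inversion, on the right. In particular:
\begin{equation}\label{word}
\text{a reduced word that properly contains the letter $g$ moves $o$ by more than $\ell(g)$.}
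\end{equation}
An alphabet whose lengths are bounded below thus generates a discrete free group. A finite alphabet generates a convex cocompact Schottky group.

\begin{lemma}\label{lem:batch}
Let a finite alphabet generate a group $\Delta$ with critical exponent $\delta_\Delta$, and let $\delta_\Delta<a<b<(n-1)/2$. For every large $L$, one can enlarge the alphabet by $\asymp e^{aL}$ letters of length $L$ so that their attracting points are $e^{-aL/(n-1)}$-separated and the new group has critical exponent at most $b$.
\end{lemma}

\begin{proof}
Choose a closed disc $V\subset S$ such that $V$ and $-V$ are disjoint from each other and from the old sets $H_g$. Put $\epsilon=e^{-aL/(n-1)}$, and take a maximal $\epsilon$-separated subset of a fixed smaller concentric disc. The new letters are the translations of length $L$ towards these points, and their inverses. Since $e^{-L/2}=o(\epsilon)$, we get an alphabet for large $L$. The new sets $H_g\cap S$ lie in $\pm V$.

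By \eqref{bus}, and since $b>\delta_\Delta$,
\[
A:=\sup_{\zeta\in\pm V}\sum_{h\in\Delta}|h'(\zeta)|^b<\infty .
\]
For a new letter, \eqref{bus} gives $|g'(\zeta)|\le4e^{-L}|\zeta-g^-|^{-2}$. Since $2b<n-1$, summing over dyadic annuli gives, uniformly in $\zeta\in S$,
\begin{equation}\label{energy}
\sum_{g\text{ new},\ |\zeta-g^-|\ge\epsilon/2}|g'(\zeta)|^b\le Ce^{-bL}\epsilon^{-(n-1)}=Ce^{(a-b)L}.
\end{equation}

Write an element of the new group in reduced form as $h_kg_k\cdots h_1g_1h_0$, with $h_j\in\Delta$ and $g_j$ new. Apply it to a fixed $\zeta_0\in\partial V$. Each $h_j$ acts on a point of $\pm V$. Each $g_j$ acts on $\zeta_0$ or on a point of some $H_g$ with $g\ne g_j^{-1}$. Such a point is at distance at least $\epsilon/2$ from $g_j^-$. The chain rule and \eqref{energy} now give, for large $L$,
\[
\sum_\gamma e^{-b\,d(o,\gamma o)}\le\sum_\gamma|\gamma'(\zeta_0)|^b\le\sum_{k\ge0}A^{k+1}\big(Ce^{(a-b)L}\big)^k<\infty .\qedhere
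\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Apply Lemma \ref{lem:batch} to the empty alphabet. This gives a non-elementary Schottky group $\Gamma_1$ and a number $b_0$ with $0<\delta_1<b_0<(n-1)/2$. Here $\delta_k$ denotes the critical exponent of $\Gamma_k$. Fix a letter $g$ of $\Gamma_1$, and put $D=\ell(g)$ and $c=\frac12e^{-(n-1)D}(1-e^{-\delta_1})$.

Suppose that $\Gamma_k$ has been constructed with $\delta_k<b_{k-1}$. By Theorem \ref{thm:roblin}, its orbit count is asymptotic to a multiple of $e^{\delta_kt}$. So we can choose $b_k\in(\delta_k,b_{k-1})$ with
\begin{equation}\label{big}
\sum_{\gamma\in\Gamma_k}e^{-b_kd(o,\gamma o)}\ge k .
\end{equation}
Apply Lemma \ref{lem:batch} with $\delta_k<a<b<b_k$ to obtain $\Gamma_{k+1}$. Take the new length $L_k$ to exceed all earlier lengths by at least $2$, and so large that:
\begin{enumerate}
\item[(1)] there are at least $k$ times as many new letters as points of $\Gamma_ko$ within distance $L_k$ of $o$;
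\item[(2)] for $t=L_k-1$, a proportion at least $c$ of the points of $\Gamma_ko$ within distance $t$ of $o$ have distance in $(t-D-1,t-D]$.
\end{enumerate}
Let $\Gamma=\bigcup_k\Gamma_k$. This is a discrete group.

A weak limit of the Patterson--Sullivan measures of the $\Gamma_k$ is conformal for $\Gamma$, of dimension $\lim\delta_k$. A non-zero conformal measure has dimension at least $\delta$ \cite{Su79}. Hence $\delta\le b_k$ for all $k$, and \eqref{big} shows that $\Gamma$ is of divergence type.

Take $t=L_k$. By \eqref{word}, the ball of radius $t$ contains only points of $\Gamma_ko$ and the images of $o$ under the new letters. For large $k$, the discs of radius $2Re^{-t}$ about the new directions are disjoint. So $\cN_{t,\infty}\ge2$ requires a point of $\Gamma_ko$. By (1), the conditional probability is at most $1/k$.

Now take $t=L_k-1$. The ball contains only points of $\Gamma_ko$. If $\gamma o$ lies in the shell in (2), then $\gamma go$ is also in the ball, and $\angle_o(\gamma o,\gamma go)\le R_0e^{-t}$ with $R_0$ depending only on $D$. For $R\ge R_0$, every $v$ within angle $Re^{-t}$ of $\gamma o$ therefore has $\cN_{t,\infty}(R,v)\ge2$. By \eqref{linear}, these discs have bounded overlap. So, uniformly in large $k$,
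\[
\omega(\cN_{t,\infty}\ge2)\gg N_te^{-(n-1)t}\gg\omega(\cN_{t,\infty}\ge1).
\]
The conditional probability thus tends to $0$ along $L_k$ and stays bounded below along $L_k-1$.
\end{proof}

\section{Application to Gap Statistics}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
We use the classical relation between gaps and empty intervals. The arcs of length $Le^{-t}$ centred at the directions cover a set of length $\sum_j\min(\theta_j,Le^{-t})$. Hence
\[
\int_0^LF_t(x)\,dx=\frac1{P_t}\sum_j\min(e^t\theta_j,L)=\frac{2\pi e^t}{P_t}\,\omega\big(\cN_{t,\infty}(L/4)\ge1\big).
\]
By Theorem \ref{thm:main}, the right side converges for every $L>0$. The $F_t$ are non-increasing, so they converge to the derivative of the concave limit wherever that derivative exists. By Lemma \ref{lem:pairs}, the derivative has no jump at any $L>0$. So $F$ exists and is continuous on $(0,\infty)$.

The last assertion is Theorem \ref{thm:classes}, since finitely generated Fuchsian groups are geometrically finite.
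\end{proof}

\end{document}
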